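\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=1.2in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\had}{\circledast}
\newcommand{\one}{\mathds{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hadamard--Hitchcock decompositions]{Hadamard--Hitchcock decompositions:\\ identifiability by unique factorization}
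\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hadamard--Hitchcock decomposition writes an array as an entrywise product of sums of rank-$1$ tensors. Oneto and Vannieuwenhoven proved that a generic one is essentially unique whenever the tensor rank decomposition obtained by multiplying it out is unique, and that this happens throughout the range of the reshaped Kruskal criterion. We give a short proof of their theorem. Two decompositions with the same expansion give two factorizations of one product of linear polynomials, so they agree. This observation replaces the theory of rank-$1$ permutations and Westwick's classification of rank-$1$ preservers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{A motivation from statistics}
A discrete \emph{restricted Boltzmann machine} joins $d$ observed random variables to $m$ hidden ones along a complete bipartite graph. Up to normalization, the distribution of the observed variables is an entrywise product of $m$ mixtures of product distributions, one for each hidden variable \cite{CMS10,MM15}. One would like to know when the distribution determines these mixtures.

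\subsection*{Algebraic setup}
Without the positivity and normalization constraints, a mixture becomes a sum of rank-$1$ tensors, as studied by Hitchcock \cite{Hit27}. This leads to the following notion of Oneto and Vannieuwenhoven \cite{OV23}, where $\had$ is the entrywise, or \emph{Hadamard}, product.

\begin{definition}
Let $\br=(r_1,\dots,r_m)$. An \emph{$\br$-Hadamard--Hitchcock decomposition} ($\br$-HHD) of $\cT\in\kk^{n_1\times\dots\times n_d}$ is a tuple $H=(\cA_{ki})_{k\in[m],\,i\in[r_k]}$ of rank-$1$ tensors such that
\begin{equation}\label{eq:hhd}
\cT=(\cA_{11}+\dots+\cA_{1r_1})\had\cdots\had(\cA_{m1}+\dots+\cA_{mr_m}).
\end{equation}
The $k$th sum is called the $k$th \emph{Hadamard factor}.
\end{definition}

\begin{remark}
The dimension of the set of tensors \eqref{eq:hhd} is studied in \cite{CMS10,MM17,AMO25}, and local identifiability of a related product of experts model in \cite{GKM23}. These results concern uniqueness up to finitely many choices. For the global uniqueness theorem below, we know of no proof other than the one in \cite{OV23}.
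\end{remark}

\subsection*{Outline and main contributions}
Multiplying out \eqref{eq:hhd} writes $\cT$ as a sum of $R=r_1\cdots r_m$ tensors of rank at most $1$. Section~\ref{sec:background} recalls what it means for such a sum to be unique, or \emph{$R$-identifiable}, and states Kruskal's criterion. Our goal is a new proof of the main theorem of \cite{OV23}.

\begin{theorem*}[Oneto and Vannieuwenhoven]
Let $H$ be a generic $\br$-HHD, and let $\cT$ be the tensor it represents.
\begin{enumerate}
\item[(a)] If $\cT$ is $R$-identifiable, then every $\br$-HHD of $\cT$ arises from $H$ by
\begin{enumerate}
\item[(i)] exchanging Hadamard factors that have the same length,
\item[(ii)] reordering the summands inside the factors, and
\item[(iii)] multiplying the summands of the $k$th factor by $\cD_k$, where $\cD_1,\dots,\cD_m$ are rank-$1$ tensors whose Hadamard product is the all-ones tensor.
\end{enumerate}
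\item[(b)] If $R$ is in the range \eqref{eq:range} of the reshaped Kruskal criterion, then $\cT$ is $R$-identifiable, so the conclusion of \textup{(a)} holds.
\end{enumerate}
\end{theorem*}

The difficulty in (a) is that $R$-identifiability provides the $R$ terms of the expansion without their labels. In \cite{OV23}, the possible relabelings are determined. That argument introduces rank-$1$ permutations and their varieties of admissible vectors, and classifies the relevant permutations by means of Westwick's theorem on linear maps that preserve rank $1$ \cite{Wes67}. It then applies the classification to an auxiliary tensor of order $m+d$; see \cite[Section 3.1, Proposition 4.4, and Theorem 4.5]{OV23}.

In Section~\ref{sec:factor}, we avoid the relabelings altogether. We record each term as a monomial and add the monomials up. The result does not depend on any labels, and it is the polynomial
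\[
\prod_{k=1}^m(1+x_{k2}+\dots+x_{kr_k}).
\]
A second HHD of $\cT$ factors the same polynomial into $m$ nonconstant factors, and these can only be the linear factors displayed. Encoding sums of finite sets by polynomials is a classical device, familiar from the problem of relabeling dice \cite{GR79}. What is new here is its use for HHDs.

Section~\ref{sec:ident} deduces the theorem. We keep three ideas from \cite{OV23}: expanding the HHD, dividing each factor by its first summand, and proving (b) with a Vandermonde example built from primes. The last of these goes back to Allman, Matias, and Rhodes \cite{AMR09}. No result of \cite{OV23} is used. Part (a) rests only on unique factorization, and part (b) on Kruskal's theorem for tensors of order $3$, which the original proof also uses.

\subsection*{Notation}
As in \cite{OV23}, the field $\kk$ has characteristic zero, $d\ge3$, and $r_k\ge2$ for all $k$. We put $[s]=\{1,\dots,s\}$, $[\br]=[r_1]\times\dots\times[r_m]$, and $\mathbf 1=(1,\dots,1)\in[\br]$. For $X\subset[d]$, let $\Pi_X=\prod_{x\in X}n_x$. The all-ones tensor is $\one$, and $\cA^\ominus$ is the entrywise inverse of a tensor $\cA$ without zero entries. A property is \emph{generic} if it holds on a nonempty Zariski open set.

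\section{Background}\label{sec:background}

\subsection{Tensor rank decompositions}
Let $\cS$ be the set of rank-$1$ tensors in $\kk^{n_1\times\dots\times n_d}$. The \emph{rank} of a tensor is the least number of elements of $\cS$ that sum to it.

\begin{definition}
A tensor is \emph{$R$-identifiable} if it has rank $R$ and any two ways of writing it as a sum of $R$ rank-$1$ tensors differ only in the order of the terms.
\end{definition}

The \emph{Kruskal rank} of a list of $R$ vectors is the largest $\kappa\le R$ such that any $\kappa$ members of the list are linearly independent. The next result is due to Kruskal \cite{Kru77}; a proof over any field is in \cite{Rho10}.

\begin{lemma}[Kruskal]\label{lem:kruskal}
Let $R\ge2$. If the Kruskal ranks of the three lists $(\mathbf u_i)_{i\in[R]}$, $(\mathbf v_i)_{i\in[R]}$, and $(\mathbf w_i)_{i\in[R]}$ add up to at least $2R+2$, then $\sum_{i=1}^R\mathbf u_i\otimes\mathbf v_i\otimes\mathbf w_i$ is $R$-identifiable.
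\end{lemma}

We say that $R$ is in the \emph{range of the reshaped Kruskal criterion} \cite[Theorem 4.6]{COV17} if there is a partition $[d]=I\sqcup J\sqcup K$ with $\Pi_I\ge\Pi_J\ge\Pi_K\ge2$ and
\begin{equation}\label{eq:range}
R\le\Pi_I+\min\{\delta/2,\delta\},\qquad\delta=\Pi_J+\Pi_K-\Pi_I-2.
\end{equation}
With $\kappa_X=\min\{R,\Pi_X\}$, this implies
\begin{equation}\label{eq:sum}
\kappa_I+\kappa_J+\kappa_K\ge2R+2.
\end{equation}
Indeed, \eqref{eq:sum} reads $R\le\Pi_I+\delta/2$ when $\Pi_I\le R$, it reads $R\le\Pi_I+\delta$ when $\Pi_J\le R<\Pi_I$, and it reads $\kappa_K\ge2$ when $R<\Pi_J$.

\subsection{HHDs}
Rank-$1$ tensors are multiplied mode by mode:
\[
(\mathbf a_1\otimes\dots\otimes\mathbf a_d)\had(\mathbf b_1\otimes\dots\otimes\mathbf b_d)=(\mathbf a_1\had\mathbf b_1)\otimes\dots\otimes(\mathbf a_d\had\mathbf b_d).
\]
Hence the set $\cS^*$ of rank-$1$ tensors without zero entries is an abelian group under $\had$.

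The $\br$-HHDs form the space $\cS^{r_1+\dots+r_m}$. This space is irreducible, being a polynomial image of a nonempty open subset of an affine space over an infinite field. Thus finitely many generic properties hold simultaneously on a dense open set. To prove that an open condition is generic, one example suffices.

Two $\br$-HHDs $(\cA_{ki})$ and $(\cB_{ki})$ are \emph{equivalent} if they differ by the operations (i)--(iii). Explicitly, this means that
\begin{equation}\label{eq:equiv}
\cB_{ki}=\cD_k\had\cA_{\pi(k),\tau_k(i)}\qquad\text{for all $k$ and $i$},
\end{equation}
where $\pi$ permutes $[m]$ with $r_{\pi(k)}=r_k$, each $\tau_k$ permutes $[r_k]$, and the $\cD_k\in\cS^*$ satisfy $\cD_1\had\cdots\had\cD_m=\one$. A tensor with an $\br$-HHD is \emph{$\br$-identifiable} if all its $\br$-HHDs are equivalent.

The \emph{expansion} of $H=(\cA_{ki})$ is the list of the $R$ tensors
\[
\cA_\bi=\cA_{1i_1}\had\cdots\had\cA_{mi_m},\qquad\bi\in[\br].
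\]
Each has rank at most $1$, and their sum is the tensor \eqref{eq:hhd}.

\section{Factoring the expansion}\label{sec:factor}

Take indeterminates $x_{ki}$ for $k\in[m]$ and $2\le i\le r_k$, and set $x_{k1}=1$. Monomials always have coefficient $1$. Suppose that all tensors of $H=(\cA_{ki})$ lie in $\cS^*$. Then any monomial $u$ has a \emph{value} $u(H)\in\cS^*$, defined by
\[
x_{ki}(H)=\cA_{ki}\had\cA_{k1}^\ominus,\qquad(uv)(H)=u(H)\had v(H).
\]

\begin{definition}\label{def:sep}
An $\br$-HHD $H$ is \emph{separating} if all its tensors lie in $\cS^*$ and distinct monomials of degree at most $m^2$ have distinct values at $H$.
\end{definition}

\begin{lemma}\label{lem:sep}
A generic $\br$-HHD is separating.
\end{lemma}

\begin{proof}
The definition consists of finitely many open conditions. They all hold for $\cA_{k1}=\one$ and $\cA_{ki}=p_{ki}\one$, $i\ge2$, where the $p_{ki}$ are distinct primes.
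\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:factor}
Let $H=(\cA_{ki})$ and $H'=(\cB_{ki})$ be $\br$-HHDs whose expansions agree up to order. If $H$ is separating, then $H$ and $H'$ are equivalent.
\end{proposition}

\begin{proof}
Some term of the expansion of $H'$ equals $\cA_{\mathbf 1}$. After reordering the summands in the factors of $H'$, we have $\cB_{\mathbf 1}=\cA_{\mathbf 1}$. In particular, every $\cB_{k1}$ lies in $\cS^*$. Divide both expansions by this common term.

The first list now consists of the values of the monomials $x_{1i_1}\cdots x_{mi_m}$, $\bi\in[\br]$. The second list contains $\cB_{ki}\had\cB_{k1}^\ominus$, at the index $(1,\dots,1,i,1,\dots,1)$. As the lists agree,
\begin{equation}\label{eq:y}
\cB_{ki}\had\cB_{k1}^\ominus=y_{ki}(H)
\end{equation}
for some monomial $y_{ki}$ of degree at most $m$, with $y_{k1}=1$. So the second list consists of the values of the monomials $y_{1i_1}\cdots y_{mi_m}$, which have degree at most $m^2$. Since $H$ is separating, the two lists of monomials themselves agree up to order. Summing each of them gives the identity
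\begin{equation}\label{eq:key}
\prod_{k=1}^m(1+x_{k2}+\dots+x_{kr_k})=\prod_{k=1}^m(1+y_{k2}+\dots+y_{kr_k})
\end{equation}
of polynomials over $\mathbb Q$.

Comparing constant terms shows that $y_{ki}\ne1$ for $i\ge2$. Thus the $m$ factors on the right are nonconstant, and every factor on either side has constant term $1$. The $m$ factors on the left have degree $1$, so they are irreducible. By unique factorization, there is a permutation $\pi$ such that the $k$th factor on the right equals the $\pi(k)$th factor on the left. Therefore $r_{\pi(k)}=r_k$, and $y_{ki}=x_{\pi(k),\tau_k(i)}$ for a permutation $\tau_k$ of $[r_k]$.

Now \eqref{eq:y} becomes \eqref{eq:equiv} with $\cD_k=\cB_{k1}\had\cA_{\pi(k),1}^\ominus$. The product of the $\cD_k$ is $\cB_{\mathbf 1}\had\cA_{\mathbf 1}^\ominus=\one$.
\end{proof}

\section{Identifiability of low-rank HHDs}\label{sec:ident}

By Lemma~\ref{lem:sep}, part (a) of the main theorem is contained in the next statement.

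\begin{theorem}\label{thm:a}
If $\cT$ is $R$-identifiable and has a separating $\br$-HHD, then $\cT$ is $\br$-identifiable.
\end{theorem}

\begin{proof}
The expansion of any $\br$-HHD of $\cT$ consists of $R$ tensors of rank at most $1$ that sum to $\cT$. None of them is zero, because $\cT$ has rank $R$. By $R$-identifiability, all these expansions agree up to order. By Proposition~\ref{prop:factor}, every $\br$-HHD of $\cT$ is equivalent to the separating one.
\end{proof}

For part (b), we show that Kruskal's theorem applies to the expansion.

\begin{proposition}\label{prop:b}
If $R$ is in the range \eqref{eq:range}, then the tensor represented by a generic $\br$-HHD is $R$-identifiable.
\end{proposition}

\begin{proof}
We may assume that all $\cA_{ki}$ lie in $\cS^*$. Grouping the modes along $I\sqcup J\sqcup K$ is a linear bijection onto $\kk^{\Pi_I\times\Pi_J\times\Pi_K}$ that sends rank-$1$ tensors to rank-$1$ tensors. It therefore suffices to show that the image of $\cT=\sum_\bi\cA_\bi$ is $R$-identifiable.

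For $X\in\{I,J,K\}$, let $\cA^X\in\kk^{\Pi_X}$ list the entries of $\cA$ whose indices outside $X$ all equal $1$, with the first index in $X$ running fastest. The image of $\cA\in\cS^*$ is a nonzero multiple of $\cA^I\otimes\cA^J\otimes\cA^K$. By Lemma~\ref{lem:kruskal} and \eqref{eq:sum}, it is enough that $(\cA_\bi^X)_{\bi\in[\br]}$ has Kruskal rank $\kappa_X$ for each $X$. This condition is expressed by the nonvanishing of minors, so it is open, and we need only one example.

For $x\in[d]$, let $c_x$ be the product of the $n_y$ with $y<x$ in the same part of the partition as $x$. For $t\ne0$, put
\[
\cV(t)=\bigotimes_{x=1}^d\bigl(1,t^{c_x},t^{2c_x},\dots,t^{(n_x-1)c_x}\bigr)\in\cS^*.
\]
Then $\cV(s)\had\cV(t)=\cV(st)$ and $\cV(t)^X=(1,t,\dots,t^{\Pi_X-1})$. Take $\cA_{ki}=\cV(p_{ki})$ with distinct primes $p_{ki}$. Then $\cA_\bi=\cV(p_{1i_1}\cdots p_{mi_m})$, and these $R$ products of primes are distinct. So the first $\kappa_X$ coordinates of any $\kappa_X$ of the vectors $\cA_\bi^X$ form an invertible Vandermonde matrix.
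\end{proof}

Lemma~\ref{lem:sep}, Theorem~\ref{thm:a}, and Proposition~\ref{prop:b} together complete the proof of the main theorem.

\begin{corollary}\label{cor:b}
If $R$ is in the range \eqref{eq:range}, then the tensor represented by a generic $\br$-HHD is both $R$-identifiable and $\br$-identifiable.
\end{corollary}

The remaining remarks are not needed for the proof.

\begin{remark}
Genericity can also be placed on the tensor, as in \cite[Theorem 4.5 and Proposition 4.6]{OV23}. Let $\sigma_\br(\cS)$ be the Zariski closure of the set of tensors \eqref{eq:hhd} over the algebraic closure $\overline\kk$. By Chevalley's theorem that regular maps have constructible images \cite[Theorem 3.16]{Har92}, the image of a dense open set of HHDs contains a dense open subset of $\sigma_\br(\cS)$. Hence (a) and (b) hold over $\overline\kk$ for a generic point of $\sigma_\br(\cS)$. For such a point, equivalence over $\overline\kk$ of two HHDs defined over $\kk$ is equivalence over $\kk$, since the $\cD_k$ in \eqref{eq:equiv} are quotients of their summands.
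\end{remark}

\begin{remark}
The same argument shows that $\br$ need not be known in advance. Replace $m^2$ by $mR$ in Definition~\ref{def:sep}; Lemma~\ref{lem:sep} is unaffected. Let $\cT$ be as in Theorem~\ref{thm:a}, and consider any $(s_1,\dots,s_\ell)$-HHD of $\cT$ with all $s_j\ge2$ and $s_1\cdots s_\ell=R$. Since $\ell\le R$, we again obtain \eqref{eq:key}, now with $\ell$ factors on the right. Each of them must be a product of factors on the left. So, up to equivalence, this HHD arises from the separating one by multiplying out groups of Hadamard factors.
\end{remark}

\begin{remark}
Genericity cannot be dropped from (a). In $\kk^{5\times5\times4}$, substitute $\cV(2)$ for $x$ in the classical identity
\[
(1+x)(1+x^2+x^4)=(1+x^3)(1+x+x^2);
\]
see, e.g., \cite{NH50}. This gives two $(2,3)$-HHDs of $\sum_{j=0}^5\cV(2^j)$, a tensor that is $6$-identifiable by Lemma~\ref{lem:kruskal}. Equivalence preserves the quotient of the two summands of the first factor, up to inversion. That quotient is $\cV(2)$ on the left and $\cV(8)$ on the right, so the two HHDs are not equivalent.
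\end{remark}

\section{Conclusions}
A generic HHD is determined by its expansion because a product of linear polynomials factors in only one way. The proof makes the required genericity explicit: one excludes finitely many monomial relations among the quotients $\cA_{ki}\had\cA_{k1}^\ominus$. Section~\ref{sec:factor} uses little about tensors beyond the group structure of $\cS^*$, and it applies without change to symmetric and partially symmetric decompositions. Rank-$1$ permutations keep their role in the decomposition algorithm of \cite{OV23}, which we have not considered here.

\end{document}
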